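\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fail}{\textbf{FAIL}}
\newcommand{\PPr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Truly Perfect Samplers from a Single Hash Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L_p$ sampler reads a stream of updates to a vector $f\in\mathbb{R}^n$ and
either reports failure or returns an index. It is \emph{truly perfect} if,
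conditioned on not failing, it returns each $i$ with probability exactly
$|f_i|^p/\|f\|_p^p$. Jayaram, Woodruff, and Zhou (PODS 2022) proved that such
samplers need $\Omega(n)$ bits on turnstile streams, whereas on insertion-only
streams $n^{1-1/p}\polylog(n)$ bits and $\O{1}$ update time suffice for every
$p\ge 1$.

We give short, self-contained proofs of both halves of this separation. Our
sampler hashes the coordinates into buckets and keeps a counter and two
reservoirs per bucket. It needs no heavy-hitter summary, no dictionary of shared
counters, and no accelerated reservoir sampling. For every fixed real $p\ge1$, it
uses $\O{n^{1-1/p}\log n}$ bits and $\O{1}$ update time in the worst case, even
for weighted insertions. The turnstile lower bound, in its general form
$\Omega(\min\{n,\log\frac1\gamma\})$ for additive error $\gamma$ and any constant
number of passes, follows directly from the Cauchy--Schwarz inequality.
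\end{abstract}

\section{Introduction}
A streaming algorithm must summarize a data set that is too large to store, and
one of the most useful summaries is a random sample. The data set is modeled as a
\emph{frequency vector} $f\in\mathbb{R}^n$ that starts at zero. Each stream
element $(i,\Delta)$ adds the integer $\Delta$ to $f_i$. The stream is
\emph{insertion-only} if every $\Delta$ is positive, and \emph{turnstile} if both
signs may occur. Given a weight function $G\ge 0$ with $G(0)=0$, we would like to
draw a coordinate $i$ with probability proportional to $G(f_i)$.

\begin{definition}[$G$-sampler \cite{JWZ22}]\label{def:sampler}
An $(\eps,\gamma,\delta)$-approximate $G$-sampler returns an element of
$[n]\cup\{\bot,\fail\}$, and returns $\fail$ with probability at most $\delta$.
If $f=0$, it returns $\bot$ with probability at least $1-\delta$. If $f\ne0$,
then conditioned on not failing, it returns each $i\in[n]$ with probability
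\[(1\pm\eps)\frac{G(f_i)}{\sum_{j}G(f_j)}\pm\gamma\]
and returns $\bot$ with probability at most $\gamma$.\footnote{This last
condition is not displayed in \cite[Definition 1.1]{JWZ22}, but it is invoked as
part of the definition in the proof of the lower bound there.}
The sampler is \emph{perfect} if $\eps=0$ and $\gamma=1/\poly(n)$, and
\emph{truly perfect} if $\eps=\gamma=0$. The case $G(x)=|x|^p$ is called $L_p$
sampling.
\end{definition}

Approximate $L_p$ samplers for turnstile streams originate with Monemizadeh and
Woodruff~\cite{MW10}, and perfect ones with Jayaram and Woodruff~\cite{JW18}.
Perfect samplers are now also known for $p>2$~\cite{WXZ25}, and with
polylogarithmic update time for $p\le2$~\cite{SWZ25,WZ26}. All of these have
$\gamma>0$.

\paragraph{Truly Perfect Sampling.}
On insertion-only streams, reservoir sampling~\cite{Vit85} is truly perfect for
$p=1$. Pettie and Wang~\cite{PW25} give truly perfect samplers for a class of
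concave functions that includes $p\le 1$, assuming a random oracle. For $p>1$,
the only prior construction we know of is due to Jayaram, Woodruff, and
Zhou~\cite{JWZ22}. Their main result is a separation: truly perfect $L_p$
sampling takes linear space if deletions are allowed, but sublinear space and
constant update time if they are not.

\subsection{Our Contributions}
We reprove both halves of this separation from first principles. The first is
\cite[Theorem 1.2]{JWZ22}, which we state with an explicit constant and without
the assumption $\gamma\ge 2^{-n/2}$.

\begin{theorem}\label{thm:lower}
Let $\eps<1$, $0\le\gamma<\frac14$, and $r\ge1$. Let $G(0)=0$ and $G(x)>0$ for
$x\ne0$. Every $(\eps,\gamma,\frac12)$-approximate $G$-sampler that makes $r$
passes over a turnstile stream uses at least
$\frac{1}{2r+5}\min\{n,\log_2\frac1\gamma\}$ bits of space.
\end{theorem}

The second half is \cite[Theorem 1.4]{JWZ22}.

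\begin{theorem}\label{thm:upper}
Fix a real $p\ge1$ and a constant $\delta\in(0,1)$. There is a one-pass truly
perfect $L_p$ sampler for insertion-only streams that fails with probability at
most $\delta$ and, in the worst case, uses $\O{n^{1-1/p}\log n}$ bits of space
and $\O{1}$ time per update.
\end{theorem}

In \cite{JWZ22}, the time bound is proved in expectation and for unit updates.
Here it holds for every update, whatever its weight. Appendix A of \cite{JWZ22}
also treats $L_p$ sampling on a sliding window of size $W$, in
$W^{1-1/p}\polylog(n)$ bits. We recover that bound in Corollary~\ref{cor:window}.
We do not revisit their samplers for other weight functions or other stream
models.

\subsection{Our Techniques}
\paragraph{The Lower Bound.}
The proof in \cite{JWZ22} reduces from \textsc{equality} and then invokes a
fine-grained communication bound of Brody et al.~\cite{BCKWY14}. We keep the hard
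instance $f=x-y$, but observe that this bound is not needed. The textbook
cut-and-paste argument for \textsc{equality}~\cite{KN97}, averaged over random
$x$ and $y$, already gives the whole theorem.

\paragraph{Truly Perfect $L_p$ Samplers.}
Following Alon, Matias, and Szegedy~\cite{AMS99}, pick a random stream position,
and let $c$ count the occurrences of its item from that position on. The
observation of \cite{JWZ22}, which we keep, is that accepting the item with
probability proportional to $c^p-(c-1)^p$ gives an exact $L_p$ sample. They run
about $n^{1-1/p}$ such reservoirs, each on the entire stream, and this calls for
three further tools. A Misra--Gries summary~\cite{MG82} supplies an upper bound on
$\|f\|_\infty$ that is never wrong, to normalize the acceptance
probabilities.\footnote{This is carried out for $p\le2$ in
\cite[Theorem 3.4]{JWZ22} and adapts to larger $p$. The proof written there for
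general $p$ uses smooth histograms and a randomized norm estimator instead.}
A dictionary of shared counters and offsets lets one update increment many
counters at once. Finally, a skipping scheme~\cite{Li94} avoids flipping a coin
for every reservoir at every step.

We replace all three by one hash function. The coordinates are split into about
$n^{1-1/p}$ buckets, and each reservoir reads only its own bucket, so an update
touches only $\O{1}$ words. As in a row of the Count-Min sketch~\cite{CM05}, the
largest bucket count $Z$ is at least $\|f\|_\infty$ for \emph{every} hash
function, so it can serve as the normalizer. An unlucky hash function makes
failure more likely, but cannot bias the sample. The usual moment method for
limited independence~\cite{SSS95} shows that $Z=\O{\|f\|_p}$ with constant
probability. Hash buckets holding a counter and a sampled key have appeared before
in network measurement~\cite{ZLW21}.

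\paragraph{Choosing a Bucket.}
Several buckets may accept, and a uniform choice among them is biased, because
each bucket faces a different set of competitors. We correct this by making each
bucket compete with an independent copy of itself as well. The number of
competitors then has the same distribution for all buckets. This is a form of the
fair contention resolution of Feige and Vondr\'ak~\cite{FV10}. The closest rule we
know of is by Dughmi, Livanos, and Nuti~\cite{DLN26}, who also use a second sample
per contender to obtain exact fairness, for acceptance probabilities that sum to
one. In our setting the sum is unknown and may be large.

\subsection{Preliminaries}
We write $[n]=\{1,\ldots,n\}$ and $F_j=\sum_i|f_i|^j$. Hidden constants may depend
on $p$. H\"older's inequality (for $j\le p$) and monotonicity of norms (for
$j\ge p$) give
\begin{equation}\label{eq:norms}
F_j\le\max\{1,n^{1-j/p}\}\qquad\text{whenever $j\ge1$ and $\|f\|_p=1$.}
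\end{equation}
Our model is that of \cite{JWZ22}. An insertion-only stream has total weight
$\poly(n)$, and arithmetic on $\O{\log n}$-bit words takes constant time. Random
choices are exact. We can draw a uniform element of $[t]$ in constant time, as
reservoir sampling requires, and after the stream ends we can flip coins of
prescribed real bias. For integer $p$, all our biases are ratios of
$\O{\log n}$-bit integers, so uniform draws alone suffice. We do not use a random
oracle.

\section{Lower Bound for Turnstile Streams}
The idea is that two streams with zero frequency vector on which the algorithm
behaves identically can be spliced into a third stream that it cannot tell from
either.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the sampler uses $S$ bits. For $x,y\in\{-1,1\}^n$, let $\sigma(x,y)$ be
the stream $(1,x_1),\ldots,(n,x_n),(1,-y_1),\ldots,(n,-y_n)$, which has $f=x-y$.
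The sampler returns $\bot$ with probability at least $\frac14$ if $x=y$, and at
most $\gamma$ otherwise. Since $\gamma<\frac14$, its output depends on its input,
so $S\ge1$.

Fix the random choices made at every step. The \emph{trace} of a run is the list
of memory states at the middle and at the end of each pass. There are at most
$2^{2rS}$ traces, and the trace determines the output. If $\sigma(x,x)$ and
$\sigma(y,y)$ have the same trace, then $\sigma(x,y)$ has that trace too: by
induction, its run agrees with the former on the first half of each pass and with
the latter on the second half.

Let $\mu_\tau$ be the fraction of $x$ for which $\sigma(x,x)$ has trace $\tau$,
and let $A$ be the set of traces with output $\bot$. For independent uniform $x$
and $y$, the Cauchy--Schwarz inequality gives
\[\PPr{\text{the output on $\sigma(x,y)$ is $\bot$}}
\ \ge\ \sum_{\tau\in A}\mu_\tau^2
\ \ge\ 2^{-2rS}\Big(\sum_{\tau\in A}\mu_\tau\Big)^2.\]
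Now average over the random choices of the sampler. The left side becomes at most
$\gamma+2^{-n}$. The sum on the right has mean at least $\frac14$, so its square
has mean at least $\frac1{16}$. Hence $\gamma+2^{-n}\ge2^{-2rS-4}$, and so
$\min\{n,\log_2\frac1\gamma\}\le 2rS+5\le(2r+5)S$.
\end{proof}

\section{Truly Perfect $L_p$ Sampling on Insertion-Only Streams}
\subsection{The Algorithm}
We use the standard polynomial hash family. Let $d=2\lceil p\rceil$ and
$w=\lfloor n^{1/p}\rfloor$, and let $q$ be a prime with $n<q\le2n$. Draw a uniform
polynomial $g$ of degree less than $d$ over $\mathbb{F}_q=\{0,\ldots,q-1\}$, and
place coordinate $i$ in bucket $h(i)=\lfloor g(i)/w\rfloor$. There are
$\lceil q/w\rceil=\O{n^{1-1/p}}$ buckets, and $h$ takes $\O{1}$ words to store and
$\O{1}$ time to evaluate. By interpolation, the values $g(i)$ are uniform and
$d$-wise independent. Thus $\theta_b=\PPr{h(i)=b}$ does not depend on $i$, and
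\[\theta_b\le w/q\le n^{1/p-1},\qquad\sum_b\theta_b=1.\]
Bucket $b$ keeps its total weight $m_b=\sum_{i:h(i)=b}f_i$ and two independent
reservoirs, each of which stores an item $s$ and a count $c$.
Algorithm~\ref{alg:main} is the complete implementation.

\begin{algorithm}[!htb]
\caption{Truly perfect $L_p$ sampler with constant success probability.}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw $h$. Give each bucket $b$ a counter $m_b\gets0$ and two empty
reservoirs.
\For{each update $(i,\Delta)$}
  \State $b\gets h(i)$, \ $m_b\gets m_b+\Delta$
  \For{each of the two reservoirs $(s,c)$ of bucket $b$}
    \State Draw $u\in[m_b]$ uniformly.
    \State \textbf{if} $u\le\Delta$ \textbf{then} $(s,c)\gets(i,u)$
    \textbf{else if} $s=i$ \textbf{then} $c\gets c+\Delta$
  \EndFor
\EndFor
\State $Z\gets\max_b m_b$. If $Z=0$, \Return $\bot$.
\State Each reservoir $(s,c)$ of each nonempty bucket $b$ \emph{accepts} with
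probability $\frac{m_b\,(c^p-(c-1)^p)}{pZ^p}$.
\State Let $I_b,I'_b\in\{0,1\}$ indicate whether the first and the second
reservoir of $b$ accept.
\State $N\gets\sum_b I_b$. If $N=0$, \Return \fail.
\State Choose $b$ uniformly among the buckets with $I_b=1$.
\State \Return the item in its first reservoir with probability
$\frac{N}{N+I'_b}$, and \fail{} otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
The algorithm returns $\bot$ exactly when $f=0$, so assume $f\ne0$. In the first
two lemmas, $h$ is fixed and arbitrary. Then $Z$ and all the $m_b$ are fixed, and
the reservoirs are mutually independent. We begin with the telescoping argument of
\cite{AMS99,JWZ22}, applied inside one bucket.

\begin{lemma}\label{lem:bucket}
Each reservoir of bucket $h(i)$ holds item $i$ and accepts with probability
$f_i^p/(pZ^p)$.
\end{lemma}
\begin{proof}
We claim that a reservoir of a nonempty bucket $b$ is always uniform over the
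$m_b$ pairs $(s,c)$ with $h(s)=b$ and $1\le c\le f_s$. Indeed, an update
$(s,\Delta)$ renames each old pair $(s,c)$ to $(s,c+\Delta)$ and creates the new
pairs $(s,1),\ldots,(s,\Delta)$. Each new pair receives probability $1/m_b$, and
by induction the old pairs share the rest equally.

Since $c\le m_b\le Z$ and $c^p-(c-1)^p\le pc^{p-1}$, every acceptance probability
lies in $[0,1]$. For $b=h(i)$, the probability in the lemma is therefore
\[\sum_{c=1}^{f_i}\frac1{m_b}\cdot\frac{m_b\,(c^p-(c-1)^p)}{pZ^p}
=\frac{f_i^p}{pZ^p}.\qedhere\]
\end{proof}

Next, we show that the choice among the buckets scales all these probabilities by
a common factor.

\begin{lemma}\label{lem:select}
Algorithm~\ref{alg:main} returns $i$ with probability
$\frac{f_i^p}{pZ^p}\cdot\Ex{\frac1{1+N}}$.
\end{lemma}
\begin{proof}
Let $b=h(i)$, and condition on the event that the first reservoir of $b$ holds $i$
and accepts. This does not affect the other reservoirs. Given their outcomes, $i$
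is returned with probability
\[\frac1N\cdot\frac{N}{N+I'_b}=\frac{1}{1+I'_b+\sum_{a\ne b}I_a}.\]
Since $I'_b$ is an independent copy of $I_b$, the sum $I'_b+\sum_{a\ne b}I_a$ has
the unconditional distribution of $N$. Take expectations and apply
Lemma~\ref{lem:bucket}.
\end{proof}

The output distribution is thus exact for every $h$. We need the randomness of $h$
only to keep $Z$ small.

\begin{lemma}\label{lem:load}
With probability at least $\frac34$ over $h$, we have $Z\le(2d+1)\|f\|_p$.
\end{lemma}
\begin{proof}
Rescale so that $\|f\|_p=1$. Fix a bucket $b$, and put $\theta=\theta_b$ and
$Y_i=f_i\cdot(\mathbf{1}[h(i)=b]-\theta)$. By \eqref{eq:norms},
$m_b=\theta F_1+\sum_iY_i\le1+\sum_iY_i$. We claim that
\begin{equation}\label{eq:block}
\sum_i\big|\Ex{Y_i^j}\big|\le\theta^{j/d}\qquad\text{for }j=1,\ldots,d.
\end{equation}
For $j=1$, the left side is zero. For $j\ge2$, it is at most $\theta F_j$, because
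a centered indicator is bounded by $1$ and this one has variance at most $\theta$.
Moreover, $(1-\frac1p)(1-\frac jd)\ge1-\frac1p-\frac j{2p}\ge1-\frac jp$, so
$\theta^{1-j/d}\le\min\{1,n^{j/p-1}\}\le1/F_j$ by \eqref{eq:norms}. This proves
\eqref{eq:block}.

Now expand $(\sum_iY_i)^d$, and group the terms by the partition $P$ of $[d]$ that
records which indices coincide. There are at most $d^d$ partitions, and the block
sizes of each sum to $d$. By $d$-wise independence and \eqref{eq:block},
\[\Ex{\Big(\sum_iY_i\Big)^d}
\le\sum_P\prod_{B\in P}\sum_i\big|\Ex{Y_i^{|B|}}\big|\le d^d\,\theta.\]
As $d$ is even, Markov's inequality gives
$\PPr{m_b>2d+1}\le2^{-d}\theta_b\le\theta_b/4$. Summing over $b$ finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Averaging Lemma~\ref{lem:select} over $h$ shows that Algorithm~\ref{alg:main}
returns each $i$ with probability $\rho\cdot f_i^p/F_p$, where $\rho$ is its
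success probability. For fixed $h$, let $\mu=\Ex{N}=F_p/(pZ^p)$. By
Lemma~\ref{lem:select} and Jensen's inequality, the success probability given $h$
is $\mu\,\Ex{\frac1{1+N}}\ge\frac{\mu}{1+\mu}$. Lemma~\ref{lem:load} then yields
\[\rho\ge\frac34\cdot\frac1{1+p(2d+1)^p}=\Omega(1).\]
Run $T=\O{\lceil\log\frac1\delta\rceil}$ independent copies, so that
$(1-\rho)^T\le\delta$, and report the first answer other than $\fail$. This answer
is $i$ with probability exactly $(1-(1-\rho)^T)\,f_i^p/F_p$, as required. Each copy
stores $h$ and five words per bucket, and processes an update with one evaluation
of $h$ and $\O{1}$ further operations.
\end{proof}

\section{Application to Sliding Windows}
In the sliding window model, every update has $\Delta=1$, and $f$ counts only the
last $W\le\poly(n)$ updates. These are called \emph{active}, and the earlier ones
\emph{expired}. Our sampler extends to this model by the familiar device of
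restarting at every dyadic scale.

\begin{corollary}\label{cor:window}
Fix $p\ge1$ and $\delta\in(0,1)$, and let $\nu=\min\{n,W\}$. There is a truly
perfect $L_p$ sampler for sliding windows that fails with probability at most
$\delta$ and uses $\O{\nu^{1-1/p}\log^2n}$ bits of space and $\O{\log n}$ time per
update.
\end{corollary}
\begin{proof}
Let $m_b$ count the active updates in bucket $b$. Since $f$ has at most $\nu$
nonzero coordinates, \eqref{eq:norms} holds with $\nu$ in place of $n$. Taking
$w=\lfloor n\nu^{1/p-1}\rfloor$ gives $\O{\nu^{1-1/p}}$ buckets with
$\theta_b\le\nu^{1/p-1}$, so the proof of Lemma~\ref{lem:load} bounds $\max_bm_b$
as before.

Call a counter together with two reservoirs an \emph{instance}. For each bucket
and each level $0\le j\le\lceil\log_2W\rceil$, start a new instance at the
bucket's updates numbered $1,2^j+1,2\cdot2^j+1,\ldots$, and keep the last two. We
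store the timestamps of the samples, of the bucket's latest update, and of the
bucket's last update before each instance began. At query time, we can therefore
tell which buckets have active updates, and which instances have seen all of them.
In each such bucket, select such an instance with the smallest counter $M_b$. The
oldest instance kept at level $\lceil\log_2m_b\rceil$ qualifies, so $M_b\le4m_b$.
The selection depends only on $h$ and the stream.

Finish as in Algorithm~\ref{alg:main} on the selected instances, using $M_b$ in
place of $m_b$ and never accepting an expired sample. The pair $(i,c)$ represents
the $c$-th most recent occurrence of $i$, which is active exactly when $c\le f_i$.
Hence Lemmas~\ref{lem:bucket} and~\ref{lem:select} still hold, now with
$Z=\max_bM_b\le4\max_bm_b$, and we conclude as in the proof of
Theorem~\ref{thm:upper}. Each bucket holds $\O{\log n}$ instances, which gives the
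space and time bounds.
\end{proof}

\section{Conclusion}
Truly perfect $L_p$ sampling does not need a deterministic normalizer. A random
one suffices if it is never too small, and a hash function provides one while also
making updates take constant time. One feature of the heavier data structure of
\cite{JWZ22} is lost. It lets many independent copies of the sampler share
constant expected update time, whereas our time grows with the number of copies,
which matters for drawing many samples or for subconstant $\delta$. It would be
interesting to obtain this feature just as simply, and to determine whether
$n^{1-1/p}$ is the right space bound.

\begin{thebibliography}{BCKWY14}

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem[BCKWY14]{BCKWY14}
J.~Brody, A.~Chakrabarti, R.~Kondapally, D.~P. Woodruff, and G.~Yaroslavtsev.
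Certifying equality with limited interaction.
In \emph{APPROX/RANDOM}, pages 545--581, 2014.

\bibitem[CM05]{CM05}
G.~Cormode and S.~Muthukrishnan.
An improved data stream summary: the count-min sketch and its applications.
\emph{J. Algorithms}, 55(1):58--75, 2005.

\bibitem[DLN26]{DLN26}
S.~Dughmi, V.~Livanos, and P.~Nuti.
Optimal contention resolution from samples.
arXiv:2611.08673, 2026.

\bibitem[FV10]{FV10}
U.~Feige and J.~Vondr\'ak.
The submodular welfare problem with demand queries.
\emph{Theory of Computing}, 6:247--290, 2010.

\bibitem[JW18]{JW18}
R.~Jayaram and D.~P. Woodruff.
Perfect $L_p$ sampling in a data stream.
In \emph{FOCS}, pages 544--555, 2018.

\bibitem[JWZ22]{JWZ22}
R.~Jayaram, D.~P. Woodruff, and S.~Zhou.
Truly perfect samplers for data streams and sliding windows.
In \emph{PODS}, pages 29--40, 2022. Statement numbers refer to arXiv:2108.12017.

\bibitem[KN97]{KN97}
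E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem[Li94]{Li94}
K.-H. Li.
Reservoir-sampling algorithms of time complexity $O(n(1+\log(N/n)))$.
\emph{ACM Trans. Math. Softw.}, 20(4):481--493, 1994.

\bibitem[MG82]{MG82}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Sci. Comput. Program.}, 2(2):143--152, 1982.

\bibitem[MW10]{MW10}
M.~Monemizadeh and D.~P. Woodruff.
1-pass relative-error $L_p$-sampling with applications.
In \emph{SODA}, pages 1143--1160, 2010.

\bibitem[PW25]{PW25}
S.~Pettie and D.~Wang.
Universal perfect samplers for incremental streams.
In \emph{SODA}, pages 3409--3422, 2025.

\bibitem[SSS95]{SSS95}
J.~P. Schmidt, A.~Siegel, and A.~Srinivasan.
Chernoff--Hoeffding bounds for applications with limited independence.
\emph{SIAM J. Discrete Math.}, 8(2):223--250, 1995.

\bibitem[SWZ25]{SWZ25}
W.~Swartworth, D.~P. Woodruff, and S.~Zhou.
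Perfect $L_p$ sampling with polylogarithmic update time.
In \emph{FOCS}, 2025. arXiv:2512.00632.

\bibitem[Vit85]{Vit85}
J.~S. Vitter.
Random sampling with a reservoir.
\emph{ACM Trans. Math. Softw.}, 11(1):37--57, 1985.

\bibitem[WXZ25]{WXZ25}
D.~P. Woodruff, S.~Xie, and S.~Zhou.
Perfect sampling in turnstile streams beyond small moments.
In \emph{PODS}, 2025. arXiv:2504.07237.

\bibitem[WZ26]{WZ26}
D.~P. Woodruff and S.~Zhou.
Fast perfect $L_2$ sampling.
arXiv:2610.38860, 2026.

\bibitem[ZLW+21]{ZLW21}
Y.~Zhang, Z.~Liu, R.~Wang, T.~Yang, et al.
CocoSketch: high-performance sketch-based measurement over arbitrary partial key
query. In \emph{SIGCOMM}, 2021.

\end{thebibliography}
\end{document}
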